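\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\title{Non-contractible closed geodesics on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every Riemannian metric on the real projective plane has infinitely many non-contractible prime closed geodesics, and that their number grows at least quadratically with the length. This removes the assumption of positive curvature from a theorem of Liu, Wang and Yan. The same lower bound holds for contractible prime closed geodesics, unless the curvature is constant.
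\end{abstract}
\maketitle

\section{Overview}

\subsection{Statement of results}
Let $P$ be the real projective plane with a smooth Riemannian metric. A closed geodesic in $P$ is \emph{prime} if it is not a multiple cover of a shorter one. Two prime closed geodesics are \emph{distinct} if their images differ. We write $\cN_0(t)$ and $\cN_1(t)$ for the numbers of distinct contractible, respectively non-contractible, prime closed geodesics of length at most $t$. These numbers may be infinite. In terms of the double cover $S^2\to P$, the non-contractible geodesics correspond to the closed geodesics that are invariant under the deck involution. The contractible ones correspond to pairs of closed geodesics exchanged by it.

By the theorems of Bangert \cite{Bangert} and Franks \cite{Franks92}, every Riemannian two-sphere has infinitely many prime closed geodesics. Hingston \cite{Hingston} showed that their number grows at least as fast as the prime numbers, and Albach \cite{Albach} raised the growth exponent to two. It follows that $\cN_0+\cN_1$ is unbounded. These results do not say to which of the two homotopy classes the geodesics belong. One of the classes can indeed be empty, since $\cN_0=0$ for the round metric.

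The non-contractible class has been studied separately. Taimanov \cite{Taimanov} and Liu and Xiao \cite{LiuXiao} found two non-contractible closed geodesics for bumpy Finsler metrics. Liu, Wang and Yan \cite{LWY1,LWY2} refined Franks' theorem on annulus maps so as to control the parity of periods. They deduced that $\cN_1$ grows at least quadratically if the Gaussian curvature is positive. To our knowledge, it has remained open whether an arbitrary Riemannian metric on $P$ has infinitely many non-contractible prime closed geodesics. We show that it does.

We obtain this by prescribing more than the homotopy class. Let $\gamma$ be a simple non-contractible closed geodesic. A closed geodesic $\delta$ that does not cover $\gamma$ meets it transversally. We say that $\delta$ \emph{crosses $\gamma$ exactly $k$ times} if it lies on $\gamma$ for $k$ values of the parameter in one period. Then $\delta$ is non-contractible if and only if $k$ is odd. In our main result, $\varphi$ denotes Euler's totient function.

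\begin{theorem}\label{thm:main}
Suppose that the curvature of $P$ is not constant. Then there exist a simple non-contractible closed geodesic $\gamma$ and constants $c,C>0$ with the following property. For every sufficiently large integer $k$, there are at least $c\,\varphi(k)$ distinct prime closed geodesics of length at most $Ck$ that cross $\gamma$ exactly $k$ times.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $P$ carry any smooth Riemannian metric.
\begin{enumerate}
\item We have $\liminf_{t\to\infty}\cN_1(t)/t^2>0$. In particular, there are infinitely many distinct non-contractible prime closed geodesics.
\item Either $\liminf_{t\to\infty}\cN_0(t)/t^2>0$, or the curvature is constant and $\cN_0=0$.
\end{enumerate}
\end{corollary}

No genericity or nondegeneracy is assumed. The proof follows an alternative that goes back to Birkhoff \cite{Birkhoff} and Bangert \cite{Bangert}: either every geodesic meets $\gamma$, and there is a return map to study, or some geodesic avoids $\gamma$. The second case cannot occur in positive curvature, and it is the main new point here. We use the avoiding geodesic as a barrier for Birkhoff's shortening process. A degree argument then shows that some curve in a suitable family keeps all its crossings with $\gamma$ while it is shortened.

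The paper is organized as follows. Section~\ref{sec:example} illustrates the two cases. In Section~\ref{sec:theory} we choose $\gamma$ and develop what is needed for each case. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:proof}. Section~\ref{sec:compare} compares them with earlier results and describes their limits. The facts from surface dynamics that we use are collected in Appendix~\ref{app}.

\subsection{Example. Surfaces of revolution}\label{sec:example}
Consider a metric $d\rho^2+h(\rho)^2d\psi^2$ on $S^2$, where $h$ is even and $h(0)=1$. It descends to the quotient by $(\rho,\psi)\mapsto(-\rho,\psi+\pi)$. The equator $\rho=0$ projects to a simple non-contractible closed geodesic of length $\pi$, along which the curvature is $-h''(0)$.

If $h''(0)>0$, the equator is the waist of a dumbbell and has no conjugate points, so it is of no use to us. Instead we can take for $\gamma$ the projection of a meridian. It has conjugate points and every geodesic meets it. This is the situation of Section~\ref{sec:return}.

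Suppose now that $h''(0)=-4$ and that $h$ has a local minimum at some $\rho_1>0$ other than the pole. Take for $\gamma$ the projection of the equator. It has conjugate points at distance $\pi/2$. The parallel $\rho=\rho_1$ is a geodesic that avoids $\gamma$, so we are in the situation of Section~\ref{sec:barrier}. Proposition~\ref{prop:barrier} applies with $a=1$. For $k=3$ and $m=5$, it gives a non-contractible closed geodesic shorter than $5\pi$ that winds five times along $\gamma$ and crosses it three times. The rotational symmetry serves only to make the barrier visible.

\section{One-sided geodesics and crossing numbers}\label{sec:theory}

\subsection{Conjugate points}
Let $\gamma\colon\R\to P$ be a simple non-contractible closed geodesic of length $\ell$, parametrized by arc length. A unit normal field $\nu$ along $\gamma$ satisfies $\nu(s+\ell)=-\nu(s)$. For small $\varepsilon$, the Fermi coordinates $(s,y)\mapsto\exp_{\gamma(s)}(y\nu(s))$ identify the closed $\varepsilon$-neighborhood $V_\varepsilon$ of $\gamma$ with the quotient of $\R\times[-\varepsilon,\varepsilon]$ by
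\[\tau(s,y)=(s+\ell,-y).\]
Let $K(s)$ be the curvature at $\gamma(s)$. The second variation of length in the direction $u\nu$ is
\[Q(u)=\int(u'^2-Ku^2)\,ds.\]
A \emph{Jacobi function} is a solution of $u''+Ku=0$. We say that $\gamma$ \emph{has conjugate points} if some non-zero Jacobi function has two zeros in $\R$.

The Jacobi equation is the linearization at $y=0$ of the equation for geodesic graphs $y=y(s)$. We will use the following consequence.
\begin{itemize}
\item[($*$)] Let $y_n$ be non-zero functions on a compact interval whose graphs are geodesics, and suppose $y_n\to0$ in $C^1$. Then a subsequence of $y_n/\|y_n\|_{C^1}$ converges in $C^1$ to a non-zero Jacobi function.
\end{itemize}

\begin{lemma}\label{lem:conj}
Suppose that $\gamma$ has conjugate points.
\begin{itemize}
\item[(a)] There are an integer $a\ge1$ and a smooth function $b\colon[0,a\ell]\to[0,1]$, vanishing exactly at the endpoints, such that $Q(b)<0$.
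\item[(b)] There are $\varepsilon,T_0>0$ such that every unit speed geodesic $\zeta$ with $\zeta(0)\in V_\varepsilon$ meets $\gamma$ at some time in $[-T_0,T_0]$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $K$ is $\ell$-periodic, some interval $(0,a\ell)$ contains two zeros of a non-zero Jacobi function. The first Dirichlet eigenvalue of $Q$ on $[0,a\ell]$ is then negative. Its eigenfunction gives (a).

If (b) fails, there are unit speed geodesics $\zeta_n\colon[-n,n]\to P\setminus\gamma$ whose midpoints approach $\gamma$. A subsequence converges to a geodesic that meets $\gamma$. A transverse intersection would persist for large $n$, so the limit runs along $\gamma$. Hence $\zeta_n$ contains the graph of a nowhere vanishing function $y_n$ on $[0,a\ell]$, with $y_n\to0$ in $C^1$. By $(*)$, some non-zero Jacobi function does not change sign on $[0,a\ell]$. This contradicts the Sturm separation theorem.
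\end{proof}

In the opposite case $\gamma$ is a strict local minimum of length. This uses that $\gamma$ is one-sided: of all normal fields along its double cover, only the antiperiodic ones descend to $\gamma$.

\begin{lemma}\label{lem:noconj}
Suppose that $\gamma$ has no conjugate points. For every small $\varepsilon>0$ there is $\eta>0$ such that the following holds for oriented loops in $V_\varepsilon$ that are homotopic to $\gamma$ in $V_\varepsilon$.
\begin{itemize}
\item[(a)] If such a loop meets $\partial V_\varepsilon$, its length is at least $\ell+\eta$.
\item[(b)] The only closed geodesic among these loops is $\gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
A continuous function with $u(s+\ell)=-u(s)$ vanishes at some $s_0$, and hence at $s_0+\ell$. As there are no conjugate points, $Q$, taken over one period, is positive definite on piecewise smooth antiperiodic functions.

Choose $n$ with $\ell/n$ smaller than the injectivity radius. For $s_0\in\R$ and small $y\in\R^n$, let $\Lambda(s_0,y)$ be the length of the closed geodesic polygon with vertices $(s_0+j\ell/n,y_j)$, $0\le j<n$. The point $y=0$ is critical. The Hessian there is the restriction of $Q$ to broken antiperiodic Jacobi functions. Thus $\Lambda(s_0,y)\ge\ell+\kappa|y|^2$ for small $y$, uniformly in $s_0$, for some $\kappa>0$. A loop as in (a) lifts to a path from $(s_0,\pm\varepsilon)$ to $(s_0+\ell,\mp\varepsilon)$, which passes in order through the lines $s=s_0+j\ell/n$. Comparing it with the inscribed polygon gives (a) with $\eta=\kappa\varepsilon^2$.

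If (b) fails for arbitrarily small $\varepsilon$, we get closed geodesics other than $\gamma$ in thinner and thinner neighborhoods of $\gamma$. Their tangent lines converge to those of $\gamma$. They are therefore graphs of non-zero antiperiodic functions tending to $0$ in $C^1$. By $(*)$ there is a non-zero antiperiodic Jacobi function. It has two zeros, a contradiction.
\end{proof}

\subsection{The choice of $\gamma$}
We use the following theorem of Grayson \cite{Grayson}, together with the standard properties of the curve shortening flow.

\begin{theorem}\label{thm:grayson}
Under the curve shortening flow, a smooth embedded closed curve in a Riemannian two-sphere remains embedded, its length does not increase, and it depends continuously on the initial curve. Either it shrinks to a point in finite time, or it exists for all time and its geodesic curvature tends uniformly to zero.
\end{theorem}

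\begin{proposition}\label{prop:choice}
Every Riemannian metric on $P$ has a simple non-contractible closed geodesic with conjugate points.
\end{proposition}
\begin{proof}
The preimage in $S^2$ of an embedded non-contractible curve is an embedded circle invariant under the deck involution. It stays invariant under the flow, so it cannot shrink to a point. Hence the curve in $P$ flows forever. Along some sequence of times tending to infinity, it converges in $C^1$ to a non-contractible closed geodesic. We call any such oriented geodesic a \emph{limit} of the curve.

A limit has no transverse self-intersections, so it is a $j$-fold cover of a simple non-contractible geodesic. In $S^2$ we then find embedded curves that wind $j$ times around an annulus. Therefore $j=1$, and every limit is simple.

Suppose the proposition is false. Identify $P$ with the standard projective plane by a diffeomorphism. Let $c_u$, $u\in[0,\pi]$, be the family obtained by rotating an oriented projective line about one of its points. Then $c_\pi$ is $c_0$ with the opposite orientation.

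Let $\delta$ be a limit of $c_u$, and apply Lemma~\ref{lem:noconj} to $\delta$. At some time the evolved curve lies in the interior of $V_\varepsilon$, is homotopic there to $\delta$, and has length less than $\operatorname{length}(\delta)+\eta$. The same holds at that time for all $u'$ near $u$. By Lemma~\ref{lem:noconj}(a) these curves never leave $V_\varepsilon$, and by (b) their only limit is $\delta$.

So the limit of $c_u$ is unique and locally constant in $u$, hence constant. But the limits of $c_0$ and $c_\pi$ are the two opposite orientations of one simple curve. This is a contradiction.
\end{proof}

From now on $\gamma$ is a geodesic given by Proposition~\ref{prop:choice}, and $a$, $b$, $\varepsilon$, $T_0$ are as in Lemma~\ref{lem:conj}.

\subsection{Shortening in the presence of a barrier}\label{sec:barrier}
In this section we assume that some geodesic $\zeta\colon\R\to P$ is disjoint from $\gamma$. By Lemma~\ref{lem:conj}(b), it is disjoint from $V_\varepsilon$. The surface $M=P\setminus\{\zeta(0)\}$ is an open M\"obius band with core $\gamma$. The \emph{degree} of a loop in $M$ is its class in $\pi_1(M)=\Z$, where $\gamma$ has degree $1$.

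\begin{proposition}\label{prop:barrier}
Let $k\ge2$ and $m\ge a(k+1)$ be integers with $m\equiv k\pmod 2$. Then $M$ contains a closed geodesic of degree $m$ and length less than $m\ell$ that crosses $\gamma$ exactly $k$ times.
\end{proposition}

Fix $k$ and $m$, and put $L=m\ell$. Extend the Fermi coordinates to an identification of the universal cover of $M$ with $\R^2$, with deck group generated by $\tau$. The preimage of $\gamma$ is the axis $y=0$.

Choose $r>0$ so small that the following holds. In each open ball of radius $2r$ in $P$, any two points are joined by a unique geodesic segment in the ball, this segment is minimizing, and every geodesic leaves the ball in both directions. Moreover, a geodesic segment of length at most $r$ either lies in $\gamma$ or meets $\gamma$ at most once.

Let $N$ be a large integer, to be fixed below. A \emph{polygon} is a sequence $x=(x_j)_{j\in\Z/N}$ in $P$ with $d_j:=\dist(x_j,x_{j+1})\le r$. Polygons form a compact space. Each defines a loop $c_x\colon\R/N\Z\to P$, which runs along the minimizing segment from $x_j$ to $x_{j+1}$ at constant speed on $[j,j+1]$. Put
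\[E(x)=\sum_jd_j^2,\qquad (B_tx)_j=c_x(j+t)\quad(0\le t\le\tfrac12),\qquad B=B_{1/2}.\]
The map $B$ is a version of Birkhoff's shortening process.

Suppose that $c_x$ lies in $M$ and has degree $m$. A lift $c\colon\R\to\R^2$ satisfies $c(u+N)=\tau^mc(u)$. Let $y(u)$ be its second coordinate. We define $\var(x)$ to be the largest $n$ for which there are $u_0<\dots<u_n=u_0+N$ with $y(u_{i-1})y(u_i)<0$ for all $i$. If there is no such $n$, we put $\var(x)=0$. Unless $y\equiv0$, we have
\begin{equation}\label{eq:parity}
\var(x)\equiv m\pmod 2.
\end{equation}
Let $\cP$ be the set of polygons $x$ such that $c_x$ is disjoint from $\zeta$, has degree $m$ and length less than $L$, and $\var(x)\le k$. For $x\in\cP$, the bound on the length shows that a lift $c$ does not cover the whole axis. In particular $y\not\equiv0$.

\begin{lemma}\label{lem:shorten}
The maps $B_t$ take polygons to polygons and increase neither length nor $E$. If $E(Bx)=E(x)$, then $c_x$ is constant or is a closed geodesic. Furthermore, $B_t(\cP)\subset\cP$, and $\var(B_tx)\le\var(x)$ for $x\in\cP$.
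\end{lemma}
\begin{proof}
The $j$-th side of $B_tx$ has length at most $(1-t)d_j+td_{j+1}$. This gives the first assertion. If $E(Bx)=E(x)$, then all the $d_j$ are equal and $c_x$ has no corners, which gives the second.

Let $x\in\cP$. The geodesic $\zeta$ meets the ball of radius $2r$ about $x_{j+1}$ in a union of chords, each of which separates the ball. The points $c_x(j+t)$ and $c_x(j+1+t)$ lie on the same side of every chord, because $c_x$ joins them in the ball without meeting $\zeta$. The segment between them can meet a chord at most once, and then transversally. Therefore it meets no chord. So the loop of $B_tx$ avoids $\zeta$ for all $t$. By continuity it has degree $m$, and it has a lift with vertices $c(j+t)$.

By the choice of $r$, each maximal interval on which the coordinate $y$ of a lifted polygon is non-zero contains a vertex. Thus $\var$ can be computed from the vertices alone. The vertices $c(j+t)$ occur in order along $c$, so $\var(B_tx)\le\var(x)$.
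\end{proof}

Next we record on which side of a polygon each point of $\gamma$ lies. Let $c$ be a lift of $c_x$, with $x\in\cP$. If $(s,0)$ is not on $c$, let $i(s)\in\Z/2$ be the intersection number modulo $2$ of $c$ with the ray $\{s\}\times[0,\infty)$. Put
\[\sigma_c(s)=(-1)^{i(s)+1}\,\dist_{\R^2}\bigl((s,0),c(\R)\bigr),\]
where the distance is Euclidean. If $(s,0)$ is on $c$, put $\sigma_c(s)=0$. The function $\sigma_c$ is not identically zero, and it is jointly continuous in $c$ and $s$. A vertical line has odd intersection number with $c$, so
\[\sigma_c(s+L)=(-1)^m\sigma_c(s).\]

For $j\ge0$ with $j\equiv m\pmod2$, let $W_j\subset L^2[0,L]$ be spanned by the functions
\[\cos(n\pi s/L),\quad\sin(n\pi s/L),\qquad 0\le n\le j,\quad n\equiv m\pmod 2.\]
Then $\dim W_j=j+1$. Let $\Pi_j$ be the orthogonal projection onto $W_j$. The next lemma adapts the classical proof of the Sturm--Hurwitz theorem.

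\begin{lemma}\label{lem:sturm}
If $x\in\cP$ and $\var(x)\le j$, there is a non-zero $w\in W_j$ with $w\sigma_c\ge0$. In particular $\int_0^Lw\sigma_c>0$ and $\Pi_j\sigma_c\ne0$.
\end{lemma}
\begin{proof}
Let $n=\var(x)$. If $n=0$, then $m$ is even and $c$ lies in one closed half-plane. So $i(s)$ is constant, and we take $w=\pm1$.

Let $n\ge1$. We can cut $c$ at points $(s_l,0)$, $l\in\Z$, with $s_{l+n}=s_l+L$, into arcs that lie alternately in the closed upper and lower half-planes. Let $(s,0)$ be a point not on $c$. The lower arcs miss the ray above it. An upper arc has odd intersection number with this ray exactly when $s$ lies between its endpoints. Each cut point is an endpoint of exactly one upper arc. Hence, for $s<s'$ with $(s,0)$ and $(s',0)$ not on $c$,
\[i(s')-i(s)\equiv\#\{l\in\Z: s<s_l<s'\}\pmod 2.\]
The function $\prod_{l=1}^n\sin\bigl(\pi(s-s_l)/L\bigr)$ changes sign by the same rule. It belongs to $W_n\subset W_j$ by \eqref{eq:parity}. We take $w$ to be this function or its negative. The last assertion follows because $w$ has isolated zeros and $\sigma_c$ is continuous and non-zero.
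\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
We first construct a sphere of polygons. Since $Q(b)<0$, there is $\varepsilon_0\in(0,\varepsilon/2)$ such that the graph of $tb$ is shorter than $a\ell$ whenever $0<|t|\le\varepsilon_0$. For $e=(e_0,\dots,e_k)\in S^k\subset\R^{k+1}$, define a function on $[0,L]$ by
\[
u_e(s)=\begin{cases}
\varepsilon_0e_l\,b(s-la\ell),& s\in[la\ell,(l+1)a\ell],\quad 0\le l\le k,\\
0,& s\in[(k+1)a\ell,L].
\end{cases}
\]
The graph of $u_e$ projects to a loop of degree $m$ and length less than $L$. Let $x_e$ be the inscribed polygon with vertices at $s=jL/N$. We take for $N$ a multiple of $2m$, so large that for all $e$ the sides of $x_e$ have length at most $r$ and lie in $V_\varepsilon$.

Let $c_e$ be the lift of this polygon whose vertices over $[0,L]$ lie on the graph of $u_e$. If $e_l\ne0$, the arc of $c_e$ from $(la\ell,0)$ to $((l+1)a\ell,0)$ lies, apart from its endpoints, in the open half-plane given by the sign of $e_l$. The rest of $c_e$ over $[0,L]$ runs along the axis. It follows that $\var(x_e)\le k+1$, and hence $\var(x_e)\le k$ by \eqref{eq:parity}. Thus $x_e\in\cP$. It also follows that $\sigma_{c_e}$ and $u_e$ have the same sign at every point of $[0,L]$.

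Consider the maps
\[\Phi_n\colon S^k\to W_k\setminus\{0\},\qquad\Phi_n(e)=\Pi_k\,\sigma_{B^nc_e}.\]
Here $B^nc_e$ is the lift of the loop of $B^nx_e$ obtained by following $c_e$ along the homotopies $B_t$. By Lemmas~\ref{lem:shorten} and~\ref{lem:sturm}, the maps $\Phi_n$ are well defined and homotopic to one another.

The function $w$ given by Lemma~\ref{lem:sturm} for $c_e$ has positive inner product with both $\sigma_{c_e}$ and $u_e$. So the straight-line homotopy from $\Phi_0$ to $e\mapsto\Pi_ku_e$ avoids $0$. The latter map is the restriction of a linear map $\R^{k+1}\to W_k$, which is therefore an isomorphism. Thus every $\Phi_n$ has degree $\pm1$.

We claim that for each $n$ there is $e\in S^k$ with $\var(B^nx_e)=k$. If not, then $\var(B^nx_e)\le k-2$ for all $e$. By Lemma~\ref{lem:sturm}, the map $\Pi_{k-2}\Phi_n$ never vanishes. The straight-line homotopy from $\Phi_n$ to $\Pi_{k-2}\Phi_n$ then avoids $0$, and it ends in a proper subspace of $W_k$. So $\Phi_n$ has degree $0$, a contradiction.

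For such an $e$ we have $\var(B^jx_e)=k$ for all $j\le n$. Since $0\le E\le Nr^2$, one of these polygons, call it $x^n$, satisfies
\[E(x^n)-E(Bx^n)\le Nr^2/n.\]
After passing to a subsequence, the $x^n$ converge to a polygon $x$ with $E(Bx)=E(x)$. Put $\delta=c_x$. Its length is at most the maximum of the lengths of the $x_e$, which is less than $L$. It meets $\gamma$, because every $c_{x^n}$ does. It is not constant, because a short loop near $\gamma$ has degree $0$. By Lemma~\ref{lem:shorten}, $\delta$ is a closed geodesic.

Since $\delta$ meets $\gamma$ and $\zeta$ does not, any intersection of $\delta$ with $\zeta$ would be transverse. It would then persist for $c_{x^n}$ with $n$ large. Hence $\delta$ avoids $\zeta$, so it lies in $M$ and has degree $m$. It is shorter than $m\ell$, so it does not cover $\gamma$, and its intersections with $\gamma$ are transverse.

Finally, $c_{x^n}$ converges to $\delta$ uniformly, together with its one-sided derivatives. For large $n$, the coordinate $y$ along $c_{x^n}$ is therefore strictly monotone near each crossing of $\delta$ and non-zero elsewhere. So $\delta$ crosses $\gamma$ exactly $\var(x^n)=k$ times.
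\end{proof}

\subsection{The return map}\label{sec:return}
In this section we assume that every geodesic $\R\to P$ meets $\gamma$. Then there is $T>0$ such that every geodesic segment of length $T$ meets $\gamma$. Indeed, by Lemma~\ref{lem:conj}(b), a segment that avoids $\gamma$ also avoids $V_\varepsilon$, except within time $T_0$ of its ends. A limit of longer and longer such segments, centered at their midpoints, would be a complete geodesic avoiding $\gamma$.

Let $A$ be the set of unit vectors based on $\gamma$ and transverse to it. Because $\gamma$ is one-sided, $A$ is a single open annulus, with coordinates
\[(s,\theta)\longmapsto\cos\theta\,\gamma'(s)+\sin\theta\,\nu(s),\qquad (s,\theta)\in\R/2\ell\Z\times(0,\pi).\]
The geodesic flow has a first return map $f\colon A\to A$, with return time at most $T$. It is a diffeomorphism that preserves the area form $\sin\theta\,ds\wedge d\theta$; see \cite{Birkhoff}. A geodesic whose initial vector is close to $\pm\gamma'$ keeps its velocity close to $\pm\gamma'$ for time $T$. So $f$ preserves each end of $A$. Hence $f$ is isotopic to the identity, and it extends to a homeomorphism of the two-point compactification $S^2\supset A$ that fixes both added points.

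\begin{proposition}\label{prop:fixed}
The map $f$ has a fixed point in $A$.
\end{proposition}
\begin{proof}
Let $R(v)=-v$. Reversing geodesics shows that $Rf$ is an involution. It has no fixed point: a geodesic $c$ with $c'(t)=-c'(0)$ would satisfy $c(t-u)=c(u)$ for all $u$, and hence $c'(t/2)=0$.

The deck group of the universal cover $\R\times(0,\pi)$ is generated by $D(s,\theta)=(s+2\ell,\theta)$. The map $\wt R(s,\theta)=(s+\ell,\pi-\theta)$ is a lift of $R$, and $\wt R^2=D$. Let $F$ be a lift of $f$. Both $F$ and $\wt R$ commute with $D$, and $(\wt RF)^2=D^j$ for some $j$. If $j$ were even, $D^{-j/2}\wt RF$ would be a fixed-point-free involution of the plane, which does not exist. So $j$ is odd. After replacing $F$ by $D^{(1-j)/2}F$, we have $(\wt RF)^2=\wt R^2$, that is,
\begin{equation}\label{eq:reverse}
\wt RF\wt R^{-1}=F^{-1}.
\end{equation}

Suppose that $F$ has no fixed point. Let $U$ be a small disc in the sense of Lemma~\ref{lem:franks}. By Poincar\'e recurrence, $F^n(U)$ meets $D^l(U)$ for some $n\ge1$ and $l\in\Z$. By \eqref{eq:reverse}, the disc $U'=\wt R(U)$ is also small, and $F^n(U')$ meets $D^{-l}(U')$. This contradicts Lemma~\ref{lem:franks}.
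\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $\gamma$ be given by Proposition~\ref{prop:choice}.

Suppose first that some complete geodesic avoids $\gamma$. Fix $k\ge2$. There are $\varphi(k)$ integers $p$ coprime to $k$ with $(a+1)k\le p<(a+2)k$. For each of them, $m=2p-k$ satisfies the assumptions of Proposition~\ref{prop:barrier}. We obtain a closed geodesic $\delta_p\subset M$ of degree $m$ that crosses $\gamma$ exactly $k$ times and has length less than $(2a+3)\ell k$.

Suppose that $\delta_p$ is a $j$-fold cover of another closed geodesic. That geodesic has degree $m/j$ and crosses $\gamma$ exactly $k/j$ times. These two integers have the same parity, since both determine its class in $\pi_1(P)$. So $j$ divides both $k$ and $p=(m+k)/2$, and therefore $j=1$. Thus the $\delta_p$ are prime. They are distinct, because their degrees are distinct positive integers. This proves the theorem in the first case.

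Suppose now that every complete geodesic meets $\gamma$, and let $f$ be the return map. If $f=\id$, then all geodesics of $P$ are closed. By a theorem of Pries \cite{Pries}, which extends that of Green \cite{Green}, a Riemannian projective plane with all geodesics closed has constant curvature. Hence $f\ne\id$.

By Proposition~\ref{prop:fixed}, the extension of $f$ to $S^2$ has at least three fixed points. Proposition~\ref{prop:sphere} gives $\alpha>0$ such that the number of orbits of least period $k$ is at least
\[\#\{p\in\Z:0<p<\alpha k,\ \gcd(p,k)=1\}\ \ge\ \alpha\varphi(k)-2^{\omega(k)}.\]
Here $\omega(k)$ is the number of distinct prime factors of $k$, and the inequality follows from inclusion--exclusion. For large $k$ the right-hand side is at least $\alpha\varphi(k)/2$.

For $k\ge2$ these orbits lie in $A$. They correspond to oriented prime closed geodesics that cross $\gamma$ exactly $k$ times and have length at most $Tk$. Each geodesic has two orientations, so the theorem holds with $c=\alpha/4$ and $C=T$.\qed

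\begin{proof}[Proof of Corollary~\ref{cor:main}]
If the curvature is constant, the prime closed geodesics are the projective lines. Then $\cN_0=0$, and $\cN_1(t)=\infty$ for large $t$. Otherwise we sum the bound of Theorem~\ref{thm:main} over the large $k\le t/C$ of a given parity, and use
\[\sum_{k\le n,\ k\text{ odd}}\varphi(k)\sim\frac{2n^2}{\pi^2},\qquad
\sum_{k\le n,\ k\text{ even}}\varphi(k)\sim\frac{n^2}{\pi^2}.\qedhere\]
\end{proof}

\section{Theorem \ref{thm:main} and other multiplicity results}\label{sec:compare}

\subsection{Metrics of positive curvature}
If the curvature is positive, every closed geodesic has conjugate points, and by Birkhoff's theorem \cite{Birkhoff} every geodesic meets $\gamma$. Only the return map is then needed. For such metrics Corollary~\ref{cor:main}(1) is due to Liu, Wang and Yan \cite{LWY2}. The idea of finding non-contractible geodesics as periodic orbits of odd period of an annulus map is also theirs. Propositions~\ref{prop:choice} and~\ref{prop:barrier} deal with the two ways in which Birkhoff's construction can fail for a general metric.

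\subsection{Geodesics of prescribed type on the sphere}
Angenent \cite{Angenent} used the fact that curve shortening does not create intersections to find satellites of a simple closed geodesic on $S^2$. Hryniewicz, Momin and Salom\~ao \cite{HMS} proved a version of this result for Reeb flows. Proposition~\ref{prop:barrier} rests on the same monotonicity as Angenent's theorem. The difference lies in the hypothesis. Their results require the rotation number of the given geodesic to differ from that of a great circle, whereas we require conjugate points and a barrier.

Albach \cite{Albach} obtains quadratic growth on every reversible Finsler two-sphere, by combining annulus dynamics with contact homology in the complement of a link. Applied to the double cover of $P$, this estimates the sum $\cN_0+\cN_1$. Corollary~\ref{cor:main} estimates each summand.

\subsection{Irreversible metrics}
Katok's Finsler metrics on $S^2$ (see \cite{Ziller}) are invariant under the antipodal map. For an irrational parameter they descend to metrics on the projective plane with only two oriented prime closed geodesics. So Corollary~\ref{cor:main} does not extend to irreversible Finsler metrics. Under a curvature pinching condition, such metrics have either two or infinitely many non-contractible prime closed geodesics \cite{LWY2}. Our arguments do not decide whether that alternative holds for all Finsler metrics.

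\appendix
\section{Review of surface dynamics}\label{app}

This appendix contains the two facts about surface homeomorphisms that were used above. Neither is new. We include proofs of the forms that we need.

The first rests on a lemma of Franks \cite[Proposition 1.3]{Franks88}. Let $F$ be an orientation-preserving homeomorphism of the plane. Let $U_0,\dots,U_j=U_0$, $j\ge1$, be open discs, any two of which are equal or disjoint, with $F(U_i)\cap U_i=\emptyset$. Suppose that for each $i<j$ some positive iterate of $U_i$ meets $U_{i+1}$. Then $F$ has a fixed point.

Now let $f$ be a homeomorphism of the open annulus that is isotopic to the identity and preserves a finite measure of full support. Let $F$ be a lift of $f$ to the universal cover, and let $D$ generate the deck group. Call an open disc $U$ in the cover \emph{small} if $F(U)\cap U=\emptyset$ and the translates $D^l(U)$ are pairwise disjoint.

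\begin{lemma}[Franks \cite{Franks88}]\label{lem:franks}
If $F$ has no fixed point, there is a sign $\epsilon\in\{\pm1\}$ with the following property. Whenever $U$ is small, $n\ge1$ and $F^n(U)\cap D^l(U)\ne\emptyset$, we have $\epsilon l>0$.
\end{lemma}
\begin{proof}
Fix a small disc $U$. Some pair $(n,l)$ as in the statement exists, by Poincar\'e recurrence. If $l=0$ occurred, or if values of $l$ of both signs occurred, we could form a closed chain of translates of $U$. Then $F$ would have a fixed point. So $U$ has a well-defined sign, and every disc contained in $U$ has the same sign. Every point lies in a small disc and the plane is connected, so the sign does not depend on $U$.
\end{proof}

For the second fact we use the existence of maximal isotopies, due to B\'eguin, Crovisier and Le Roux \cite{BCL}, and Le Calvez's transverse foliations \cite{LeCalvez05}. An orientation-preserving homeomorphism of $S^2$ is isotopic to the identity relative to any three of its fixed points. Starting from such an isotopy, these results give the following.

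\begin{theorem}[\cite{BCL,LeCalvez05}]\label{thm:foliation}
Let $f\ne\id$ be an orientation-preserving homeomorphism of $S^2$ with at least three fixed points. There exist a closed set $X$ of at least three fixed points, an isotopy from $\id$ to $f$ that fixes $X$ pointwise, and an oriented topological foliation of $S^2\setminus X$ with the following property. For every $x\notin X$, the trajectory of $x$ under the isotopy is homotopic in $S^2\setminus X$, relative to its endpoints, to a path positively transverse to the foliation.
\end{theorem}

The next proposition is a form of Franks' theorem \cite{Franks92}. The argument is that of Le Calvez \cite{LeCalvez05,LeCalvez06}. For counting statements of this kind see also \cite{LWY2,Albach}.

\begin{proposition}\label{prop:sphere}
Let $f$ be as in Theorem~\ref{thm:foliation}, and suppose that it preserves a finite measure of full support. There is $\alpha>0$ such that, for every $q\ge1$, the number of orbits of least period $q$ is at least the number of integers $p$ coprime to $q$ with $0<p<\alpha q$.
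\end{proposition}
\begin{proof}
Below, ``transverse'' means positively transverse. Every $x\notin X$ has a disc neighborhood $W\subset S^2\setminus X$ with the following property.
\begin{itemize}
\item[($**$)] If $y\in W$ and $f^n(y)\in W$ with $n\ge2$, then the trajectory from $y$ to $f^n(y)$, closed up in $W$, is freely homotopic in $S^2\setminus X$ to a transverse loop through $x$.
\end{itemize}
Indeed, the endpoints of a transverse path can be moved within flow boxes. So for small $W$ there are transverse paths from $x$ to $f(y)$ and from $f^{n-1}(y)$ to $x$ in the homotopy classes given by the isotopy. We join them by a transverse path homotopic to the trajectory from $f(y)$ to $f^{n-1}(y)$. By recurrence, it follows that every point outside $X$ lies on a transverse loop.

Let $\Gamma$ be a transverse loop. Its winding number $w_\Gamma$ is a locally constant function on $S^2\setminus\Gamma$, defined up to an additive constant. It is bounded, because near each of its points $\Gamma$ consists of finitely many arcs crossing a flow box. With a suitable sign convention, $w_\Gamma$ increases along a leaf each time the leaf meets $\Gamma$. Hence no leaf is closed, and a leaf meets each transverse loop only finitely often. In particular, the ends of a leaf can accumulate only on $X$.

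Fix a point $x$ that is not fixed by $f$, and a disc $W\ni x$ satisfying $(**)$ with $f(W)\cap W=\emptyset$. Let $z_0,z_1\in X$ be accumulation points of the negative and the positive end of the leaf through $x$. Every transverse loop $\Gamma$ through $x$ satisfies $w_\Gamma(z_1)-w_\Gamma(z_0)\ge1$. Thus $z_0\ne z_1$, and all such loops are positive multiples of one generator of the fundamental group of $A'=S^2\setminus\{z_0,z_1\}$. Let $D$ be the corresponding deck transformation. Let $F$ be the lift of $f|_{A'}$ given by the isotopy. It fixes the lifts of a third point $z_2\in X$.

By the ergodic theorem, there are $\alpha>0$ and a set $Y\subset W$ of positive measure whose points visit $W$ with frequency greater than $\alpha$. Let $0<p<\alpha q$, and suppose that the lift $G=D^{-p}F^q$ of $f^q$ has no fixed point. If $U$ is a small disc for $G$ about a lift of $z_2$, then $G(U)$ meets $D^{-p}(U)$.

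On the other hand, choose $y\in Y$ recurrent under $f^q$. Let $U'$ be a small disc for $G$ about a lift $\wt y$, which projects into $W$. For arbitrarily large $n$ we have $F^{qn}(\wt y)\in D^j(U')$ for some $j$. By $(**)$, each return of $y$ to $W$ contributes at least $1$ to $j$. For large such $n$ we get $j>\alpha qn>pn$. So $G^n(U')$ meets $D^{j-pn}(U')$ with $j-pn>0$. This contradicts Lemma~\ref{lem:franks}.

Hence some point satisfies $F^q(\wt z)=D^p(\wt z)$. If $\gcd(p,q)=1$, its projection has least period $q$ and rotation number $p/q$ in $A'$. Different values of $p$ give different orbits.
\end{proof}

\end{document}
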